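\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Minimal polynomials modulo prime powers]{The minimal polynomials of automatic power series modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
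\subjclass[2020]{11B85, 05A15, 11S05, 13F20}

\begin{document}

\begin{abstract}
Fix a prime $p$. In 2012, Kauers, Krattenthaler and M\"uller conjectured that the least degree of a monic polynomial congruence modulo $2^k$ satisfied by $\sum_n z^{2^n}$ is the least $d$ such that $2^k$ divides $d!$. Krattenthaler and M\"uller later made similar conjectures for $\sum_n z^{p^n}$ and for $\prod_n(1+z^{3^n})$. We prove these conjectures, and we find a formula of Legendre type for this least degree which is valid for every power series over $\Z_p$. As an application, we show that for a series with finitely many distinct coefficients, the least degree modulo $p^k$ is equal to $1$, is infinite, or grows linearly in $k$ with rational slope. This rests on a $p$-adic counterpart of a theorem of Szeg\H{o}: such a series is rational as soon as it is algebraic over the field of $p$-adic analytic elements.
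\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation and conventions}

Throughout, $p$ is a prime and $v_p$ is the $p$-adic valuation. We work in the ring
\[
\cA=\Bigl\{\sum_{n\in\Z}a_nz^n : a_n\in\Z_p,\ a_n\to0\text{ as }n\to-\infty\Bigr\}\supset\Z_p[[z]],
\]
with the Gauss valuation $v(\sum a_nz^n)=\min_n v_p(a_n)$. It is a complete discrete valuation ring with uniformizer $p$ and residue field $\F_p((z))$. Congruences modulo $p^k$ in $\cA$ are coefficientwise congruences, and a bar denotes reduction modulo $p$. The valuation of a vector, a matrix or a polynomial is the least valuation of its entries or coefficients.

Let $\cO\subset\cA$ be the closure of the ring of fractions $P/Q$ with $P,Q\in\Z[z]$ and $\overline Q\neq0$. Its residue field is $\F_p(z)$. The field $E=\cO[1/p]$ is the completion of $\Q_p(z)$ for $v$, and is known as the field of \textbf{analytic elements}.

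Let $R$ be a ring with $\Z[z]\subseteq R\subseteq\cO$, let $f\in\Z_p[[z]]$ and let $k\geq1$. A \textbf{minimal polynomial} of $f$ modulo $p^k$ over $R$ is a monic polynomial $P\in R[t]$ of least degree such that $P(f)\equiv0\pmod{p^k}$. We denote its degree by $\delta_R(f,k)$, with the value $\infty$ if there is no such polynomial. We abbreviate $\delta_{\cO}$ to $\delta$. Note that $\delta_R(f,k)$ can only decrease when $R$ is enlarged.

\subsection{Degrees of minimal polynomials}

Consider the two series
\[
\Phi_p(z)=\sum_{n\geq0}z^{p^n},\qquad \Psi_p(z)=\prod_{n\geq0}\bigl(1+z^{p^n}\bigr).
\]
Both are transcendental over $\Q(z)$, but algebraic modulo every power of $p$. Kauers, Krattenthaler and M\"uller \cite{KKM} based on this fact a method for proving congruences modulo $2^k$ for Catalan numbers, subgroup numbers and other recursive sequences. The generating function is written as a polynomial in $\Phi_2$, and the computation takes place modulo a monic congruence satisfied by $\Phi_2$. This raises the question of the smallest possible degree of such a congruence. They proved that the degree $d$ must satisfy $2^k\mid d!$, computed minimal polynomials for small moduli, and conjectured that their lower bound is always attained. Krattenthaler and M\"uller then developed the method for $\Psi_3$ in \cite{KM3} and for $\Phi_p$ in \cite{KMp}, and stated the corresponding conjectures. Our first theorem proves all three.

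\begin{introthm}[cf. Theorems \ref{thm:phi} and \ref{thm:psi}]\label{thm:A}
Let $k\geq1$.
\begin{enumerate}
\item For every ring $R$ between $\Z[z]$ and $\cO$,
\[
\delta_R(\Phi_p,k)=\min\{d: v_p(d!)\geq k\}.
\]
\item If $p$ is odd, then for every ring $R$ between $\Z[z,(1+z)^{-1}]$ and $\cO$,
\[
\delta_R(\Psi_p,k)=(p-1)\cdot\min\{d: d+v_p(d!)\geq k\}.
\]
\end{enumerate}
\end{introthm}

For $\Phi_p$ we also write down minimal polynomials in closed form, together with generators of the ideal of all its polynomial congruences modulo $p^k$.

The factorials in Theorem~\ref{thm:A} come from a formula which holds for all power series. For $f\in\Z_p[[z]]$ and $j\geq1$, let $N_j(f)$ be the least degree over $E$ of an element of $\cA$ congruent to $f$ modulo $p^j$. If all these elements are transcendental over $E$, put $N_j(f)=\infty$. With the convention $\lfloor d/\infty\rfloor=0$, define
\[
w_f(d)=\sum_{j\geq1}\Bigl\lfloor\frac{d}{N_j(f)}\Bigr\rfloor\in\Z_{\geq0}\cup\{\infty\}.
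\]
When $N_j(f)=p^j$, this is Legendre's expression for $v_p(d!)$.

\begin{introthm}[cf. Proposition \ref{prop:legendre}]\label{thm:B}
For every $f\in\Z_p[[z]]$ and every $k\geq1$, one has
\[
\delta(f,k)=\inf\{d: w_f(d)\geq k\}.
\]
\end{introthm}

The proof applies the very well distributed sequences of Amice \cite{Amice} to the set of Galois conjugates of $f$. In the language of Bhargava \cite{Bhargava}, $w_f(d)$ is the valuation of the $d$-th generalized factorial of that set. For an algebraic element, the largest valuation of a monic polynomial of given degree is also the subject of the theory of MacLane \cite{MacLane} and Okutsu \cite{Okutsu}.

\subsection{Application}

By Theorem~\ref{thm:A}, the degrees attached to $\Phi_p$ and $\Psi_p$ grow linearly in $k$. We show that this is the general behaviour of series whose coefficients lie in a finite set. These include the generating functions of all automatic sequences of integers.

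\begin{introthm}[cf. Section \ref{sec:trichotomy}]\label{thm:C}
Let $f\in\Z_p[[z]]$ have finitely many distinct coefficients.
\begin{enumerate}
\item If $f$ is rational, then $\delta(f,k)=1$ for all $k$.
\item If $\overline f$ is transcendental over $\F_p(z)$, then $\delta(f,k)=\infty$ for all $k$.
\item In all other cases, there is a rational number $\kappa>0$ such that $\delta(f,k)=\kappa k+O(\log k)$ as $k\to\infty$.
\end{enumerate}
\end{introthm}

The main difficulty is to exclude a bounded degree larger than $1$. Such a degree does occur if infinitely many coefficient values are allowed, for instance for $\sqrt{1-4z}$ with $p$ odd. A theorem of Szeg\H{o} \cite{Szego} implies that an irrational series with finitely many distinct coefficients is transcendental over $\Q_p(z)$. We need transcendence over the much larger field $E$.

\begin{introthm}[cf. Theorem \ref{thm:szego}]\label{thm:D}
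Let $f\in\Z_p[[z]]$ have finitely many distinct coefficients. If $f$ is algebraic over $E$, then $f$ is rational.
\end{introthm}

By work of Christol \cite{Christol} and of Denef and Lipshitz \cite{DL}, a $p$-automatic series is a uniform limit of series that are algebraic over $E$. Theorem~\ref{thm:D} says that the limit is itself algebraic over $E$ only in the trivial case.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} interprets $N_j(f)$ as a number of conjugates and collects the facts on Cartier operators that we use. Section~\ref{sec:legendre} contains the proof of Theorem~\ref{thm:B}, and shows how to remove superfluous denominators from minimal polynomials. Theorem~\ref{thm:D} is proved in Section~\ref{sec:overconvergence}. Theorems~\ref{thm:A} and~\ref{thm:C} are deduced in Section~\ref{sec:main}. The proof of Theorem~\ref{thm:A} does not use Section~\ref{sec:overconvergence}.

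\section{Preliminaries}\label{sec:prelim}

\subsection{Unramified extensions and conjugates}

We use the standard theory of unramified extensions (cf. \cite[Chapter III, \S5]{SerreLF}). Let $W$ be the completed ring of integers of the maximal unramified extension of $\cA[1/p]$. Its residue field $\overline W$ is a separable closure of $\F_p((z))$. Let $U\subset W$ be the completed ring of integers of the maximal unramified extension of $E$. Its residue field $\overline U$ is a separable closure of $\F_p(z)$. The group $\Gamma=\operatorname{Gal}(\overline U/\F_p(z))$ acts on $U$ by isometries, and acts on each $U/p^j$ with open stabilizers.

If $\Gamma'\subseteq\Gamma$ is an open subgroup and $L/E$ is the corresponding extension, with ring of integers $\cO_L$, then
\begin{equation}\label{eq:invariants}
(U/p^j)^{\Gamma'}=\cO_L/p^j\quad(j\geq1),\qquad U^{\Gamma'}=\cO_L.
\end{equation}
Indeed, the case $j=1$ is Galois theory, and the rest follows by induction on $j$ and passage to the limit. In the same way, $\cA$ is the ring of invariants of $\operatorname{Gal}(\overline W/\F_p((z)))$ in $W$.

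Since $z$ is not a $p$-th power in $\overline W$, every element of $\overline W$ that is algebraic over $\F_p(z)$ is separable over it, and so lies in $\overline U$. Hence every finite extension of $E$ inside $W[1/p]$ is unramified, and every element of $W$ that is algebraic over $E$ lies in $U$.

\begin{lemma}\label{lem:conjugates}
Let $f\in\Z_p[[z]]$. Then $N_j(f)<\infty$ if and only if $f\in U+p^jW$. In that case, $N_j(f)$ is the cardinality of the $\Gamma$-orbit of the class of $f$ in $U/p^j$.
\end{lemma}

\begin{proof}
If $g\in\cA$ is algebraic over $E$ and congruent to $f$ modulo $p^j$, then $g\in U$, and the orbit in question has at most $[E(g):E]$ elements.

Conversely, suppose that $f\in U+p^jW$. Let $\Gamma'$ be the stabilizer of its class and $L$ the corresponding extension of $E$. By \eqref{eq:invariants}, we have $f\equiv g\pmod{p^j}$ for some $g\in\cO_L$. The group $\operatorname{Gal}(\overline W/\F_p((z)))$ fixes $f$, so it acts on $U$ through $\Gamma'$. It therefore fixes $g$. Thus $g\in\cA$, and $[E(g):E]\leq[\Gamma:\Gamma']$.
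\end{proof}

\subsection{Frobenius and Cartier operators}\label{sec:cartier}

Let $\varphi$ be the endomorphism $x(z)\mapsto x(z^p)$ of $\cA$. It preserves $v$ and $\cO$, and satisfies $\varphi(x)\equiv x^p\pmod p$. By Hensel's lemma, it extends uniquely to endomorphisms of $U$ and $W$ satisfying the same congruence. By uniqueness, $\varphi$ commutes with $\Gamma$ on $U$. Its fixed ring in $U$ is $\Z_p$.

For $0\leq r<p$, the \textbf{Cartier operator} $\Lambda_r$ on $\cA$ is given by $\Lambda_r(\sum a_nz^n)=\sum a_{pn+r}z^n$. One has
\begin{equation}\label{eq:cartier}
x=\sum_{r=0}^{p-1}z^r\varphi(\Lambda_rx),\qquad \Lambda_r\bigl(x\varphi(y)\bigr)=\Lambda_r(x)\,y\qquad(x,y\in\cA).
\end{equation}

Let $H\in\Z[z]$ with $\overline H\neq0$, and put $e=1+\deg H$. We write $\widehat R$ for the closure of $\Z_p[z,1/H]$ in $\cA$, so that $\widehat R/p=\F_p[z,1/\overline H]$ and $\widehat R\cap p^k\cA=p^k\widehat R$. For $n\geq0$, put
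\[
R_n=\{P/H^n: P\in\Z_p[z],\ \deg P\leq en\}.
\]
These are finitely generated $\Z_p$-modules. They increase with $n$, their union is $\Z_p[z,1/H]$, and they satisfy $R_nR_{n'}\subseteq R_{n+n'}$ and $R_n\cap p^k\cA=p^kR_n$.

\begin{lemma}\label{lem:contraction}
The ring $\widehat R$ is stable under $\varphi$ and under each $\Lambda_r$. For $n\geq0$ and $k\geq1$, one has
\[
\Lambda_r(R_n)\subseteq R_{\lceil n/p\rceil+k}+p^k\widehat R.
\]
\end{lemma}

\begin{proof}
Write $\varphi(H)=H^p+pG$ with $G\in\Z[z]$ and $\deg G\leq p\deg H$. This is a unit of $\widehat R$, so $\widehat R$ is stable under $\varphi$. Put $N=\lceil n/p\rceil$. By the binomial theorem,
\[
\varphi(H)^{N+k}\equiv H^{pN}G_1\pmod{p^k},\qquad G_1=\sum_{i=0}^{k-1}\binom{N+k}{i}p^iG^iH^{p(k-i)},
\]
and $\deg G_1\leq pk\deg H$. An element of $R_n$ has the form $x=P/H^{pN}$ with $\deg P\leq epN$. Then $x\equiv PG_1/\varphi(H)^{N+k}\pmod{p^k}$, and \eqref{eq:cartier} gives
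\[
\Lambda_rx\equiv\Lambda_r(PG_1)/H^{N+k}\pmod{p^k}.
\]
The right-hand side lies in $R_{N+k}$. As $k$ is arbitrary, $\Lambda_rx\in\widehat R$, and the remaining assertions follow.
\end{proof}

\subsection{Automatic series and Frobenius systems}

\begin{definition}
The \textbf{kernel} $\cK(x)$ of $x\in\cA$ is the smallest set that contains $x$ and is stable under all the $\Lambda_r$. A series $f\in\Z_p[[z]]$ is \textbf{automatic} if $\cK(f)$ is finite.
\end{definition}

This is equivalent to the coefficient sequence of $f$ being $p$-automatic (cf. \cite[Theorem 6.6.2]{AS}). If $f$ is automatic and $F$ is the column vector formed by the $m$ elements of $\cK(f)$, then \eqref{eq:cartier} gives
\begin{equation}\label{eq:system}
F=M\varphi(F)\quad\text{for some }M\in\operatorname{Mat}_m(\Z[z]).
\end{equation}
The next lemma is a variant of Ore's classical elimination argument (cf. \cite[\S12.2]{AS}). For a vector or matrix $Y$ in characteristic $p$, we write $Y^{(q)}$ for the result of raising its entries to the power $q$.

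\begin{lemma}\label{lem:ore}
Let $M\in\operatorname{Mat}_m(\F_p[z])$. There is a nonzero $h\in\F_p[z]$ such that the following holds for every field $K\supseteq\F_p(z)$.
\begin{enumerate}
\item If $B\subseteq K$ is a ring containing $\F_p[z,1/h]$, and $Y\in K^m$ satisfies $Y-MY^{(p)}\in B^m$, then the entries of $Y$ are integral over $B$.
\item The equation $Y=MY^{(p)}$ has finitely many solutions in $K^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq j\leq m$, let $\rho_{ij}$ be the $i$-th row of $M^{(p^j)}M^{(p^{j+1})}\cdots M^{(p^{m-1})}$, the product being the identity for $j=m$. For each $i$, choose a nontrivial relation $\sum_{j=0}^mc_{ij}\rho_{ij}=0$ with $c_{ij}\in\F_p[z]$. Let $h$ be the product over $i$ of the last nonzero coefficient in the $i$-th relation.

In the situation of (1), iteration gives $Y_i^{p^j}-\rho_{ij}Y^{(p^m)}\in B$. Hence $\sum_jc_{ij}Y_i^{p^j}\in B$. This is a polynomial equation for $Y_i$ whose leading coefficient is a unit of $B$. In the situation of (2), the same computation gives $\sum_jc_{ij}Y_i^{p^j}=0$.
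\end{proof}

\begin{corollary}\label{cor:solutions}
Let $M\in\operatorname{Mat}_m(\Z[z])$. The solutions $F\in W^m$ of $F=M\varphi(F)$ lie in $U^m$. They form a $\Gamma$-stable free $\Z_p$-module of finite rank.
\end{corollary}

\begin{proof}
Suppose that a solution has the form $F=F_0+p^kY$ with $F_0\in U^m$ and $Y\in W^m$, as is the case for $k=0$. Then $Y-M\varphi(Y)\in U^m$. Lemma~\ref{lem:ore}(1) with $B=\overline U$ shows that $\overline Y\in\overline U^m$, so $F\in U^m+p^{k+1}W^m$. By induction, $F\in U^m$.

The module $\mathcal S$ of solutions is complete and torsion free, and it is $\Gamma$-stable because $\Gamma$ commutes with $\varphi$. Since $\mathcal S\cap pW^m=p\mathcal S$, Lemma~\ref{lem:ore}(2) shows that $\mathcal S/p\mathcal S$ is finite. Hence $\mathcal S$ is free of finite rank.
\end{proof}

\section{Conjugates and exact polynomial estimates}\label{sec:legendre}

In this section we fix $f\in\Z_p[[z]]$ and write $N_j=N_j(f)$ and $w=w_f$. Our goal is the following proposition, which contains Theorem~\ref{thm:B}.

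\begin{proposition}\label{prop:legendre}
Let $d\geq0$.
\begin{enumerate}
\item If $P\in\cO[t]$ has degree $d$ and leading coefficient $c$, then $v(P(f))\leq v(c)+w(d)$.
\item For every integer $k$ with $1\leq k\leq w(d)$, there is a monic $P\in\cO[t]$ of degree $d$ such that $v(P(f))\geq k$.
\end{enumerate}
\end{proposition}

\begin{remark}
A congruence satisfied by $f$ is satisfied by all its conjugates. We arrange the conjugates in a sequence which visits their residue classes modulo each $p^j$ periodically. Interpolation at the first $d+1$ terms gives (1). The polynomial vanishing at the first $d$ terms gives (2), once it has been averaged over the Galois group.
\end{remark}

\subsection{A well distributed sequence of conjugates}

We agree that $\infty$ divides no integer other than $0$.

\begin{lemma}\label{lem:sequence}
There are a $\Gamma$-stable set $X\subseteq U$ and a sequence $x_0,x_1,\ldots$ in $X$ such that:
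\begin{enumerate}
\item $v(P(f))=\min_{x\in X}v(P(x))$ for every $P\in\cO[t]$;
\item $x_a\equiv x_b\pmod{p^j}$ if and only if $N_j$ divides $a-b$;
\item if $N_j<\infty$, then every element of $X$ is congruent modulo $p^j$ to some $x_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$ with $N_j<\infty$, let $X_j\subseteq U/p^j$ be the orbit of the class of $f$. It has $N_j$ elements by Lemma~\ref{lem:conjugates}. By transitivity, all fibres of $X_{j+1}\to X_j$ have the same size. Hence $N_j$ divides $N_{j+1}$, and we can successively choose bijections $\beta_j\colon\Z/N_j\Z\to X_j$ that commute with the reduction maps.

Suppose first that all $N_j$ are finite. Then $f\in U$. Take $X=\Gamma f$, which is compact, and let $x_a\in X$ be the element with reductions $\beta_j(a)$. Properties (2) and (3) are clear, and (1) holds because $\Gamma$ acts by isometries fixing $\cO$.

Otherwise, let $J\geq0$ be the number of indices $j$ with $N_j<\infty$. Write $f=u+p^Jy$ with $u\in U$ and $y\in W$. As $N_{J+1}=\infty$, the residue $\overline y$ is not in $\overline U$, so it is transcendental over $\overline U$. For $P\in\cO[t]$, it follows that $v(P(f))$ equals the valuation of the polynomial $P(u+p^Jt)\in U[t]$. Since $\overline U$ is infinite, this is also the minimum of $v(P(x))$ over $x\in u+p^JU$. Thus (1) holds for $X=\Gamma u+p^JU$. Using again that $\overline U$ is infinite, choose elements $x_a\in X$ that are pairwise incongruent modulo $p^{J+1}$ and, if $J\geq1$, reduce to $\beta_J(a)$ modulo $p^J$. They satisfy (2) and (3).
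\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:legendre}]
(1) We may assume that $w(d)<\infty$. By Lemma~\ref{lem:sequence}(2), $v(x_a-x_b)$ is the number of $j$ such that $N_j$ divides $a-b$. For $0\leq a\leq d$, this gives
\[
v\Bigl(\prod_{0\leq b\leq d,\ b\neq a}(x_a-x_b)\Bigr)=w(a)+w(d-a)\leq w(d).
\]
In particular $x_0,\ldots,x_d$ are distinct. By Lagrange interpolation,
\[
c=\sum_{a=0}^d\frac{P(x_a)}{\prod_{b\neq a}(x_a-x_b)}.
\]
Since $v(P(x_a))\geq v(P(f))$, we obtain $v(c)\geq v(P(f))-w(d)$.

(2) Let $x\in X$. By Lemma~\ref{lem:sequence}(2) and (3), at least $\lfloor d/N_j\rfloor$ of the elements $x_0,\ldots,x_{d-1}$ are congruent to $x$ modulo $p^j$. Hence $\prod_{b<d}(x-x_b)$ has valuation at least $w(d)\geq k$. Choose a finite unramified Galois extension $L/E$ and a monic $Q\in\cO_L[t]$ of degree $d$ congruent to $\prod_{b<d}(t-x_b)$ modulo $p^k$. Then $Q$ vanishes modulo $p^k$ on $X$. Since $X$ is $\Gamma$-stable, so does every conjugate of $Q$.

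As $L/E$ is unramified, there is $\alpha\in\cO_L$ of trace $1$. The polynomial
\[
P=\sum_{\gamma\in\operatorname{Gal}(L/E)}\gamma(\alpha Q)
\]
lies in $\cO[t]$, is monic of degree $d$, and vanishes modulo $p^k$ on $X$. We conclude by Lemma~\ref{lem:sequence}(1).
\end{proof}

\subsection{Removing denominators}

The polynomial just constructed has rational functions as coefficients modulo $p^k$, and we have no control on their poles. For solutions of a first order equation, the Cartier operators provide this control.

\begin{proposition}\label{prop:descent}
Let $H\in\Z[z]$ with $\overline H\neq0$, and put $R=\Z[z,1/H]$. Suppose that $f=a\varphi(f)+b$ with $a\in R^\times$ and $b\in R$. Then $\delta_R(f,k)=\delta(f,k)$ for all $k\geq1$.
\end{proposition}

\begin{proof}
We may assume that $d=\delta(f,k)$ is finite. Since $R/p^k=\widehat R/p^k$, it suffices to find a monic congruence of degree $d$ over $\widehat R$. Let $I\subseteq\widehat R$ be the ideal of the coefficients of $t^d$ in the polynomials $P\in\widehat R[t]$ with $\deg P\leq d$ and $v(P(f))\geq k$. Approximating a minimal polynomial over $\cO$ by fractions and clearing denominators, we see that the image $\overline I$ of $I$ in the principal ideal domain $\F_p[z,1/\overline H]$ is nonzero.

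Choose $c\in I$ such that $\overline c$ generates $\overline I$, and a polynomial $P$ giving rise to $c$. Write $P(at+b)=\sum_ic_it^i$, so that $c_d=a^dc$ and $\sum_ic_i\varphi(f^i)\equiv0\pmod{p^k}$. Applying $\Lambda_r$ gives
\[
\sum_{i=0}^d\Lambda_r(c_i)f^i\equiv0\pmod{p^k}.
\]
By Lemma~\ref{lem:contraction}, we deduce that $\Lambda_r(a^dc)\in I$ for every $r$. The first identity in \eqref{eq:cartier}, reduced modulo $p$, now shows that $\overline c^{\,p}$ divides $\overline a^{\,d}\overline c$. Hence $\overline c$ is a unit. So $c$ is a unit of $\widehat R$, and $P/c$ is the required polynomial.
\end{proof}

\section{Overconvergence and transcendence over the analytic elements}\label{sec:overconvergence}

This section is devoted to the following result.

\begin{theorem}\label{thm:szego}
Let $f\in\Z_p[[z]]$ have finitely many distinct coefficients. If $f$ is algebraic over $E$, then $f\in\Q_p(z)$.
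\end{theorem}

\begin{remark}
An algebraic relation over $E$ gives, for each $k$, a congruence modulo $p^k$ of fixed degree in $f$, but of uncontrolled degree in $z$. In Sections~\ref{sec:models} and~\ref{sec:poles} we show that the degree in $z$ can be taken to be $O(k)$, provided that $f$ is replaced by a periodic element of its kernel. It then takes only $O(\log k)$ Cartier operators to reach a bounded degree in $z$, and each of them costs a bounded power of $p$. In bounded degree, the valuation of a nontrivial linear combination has a bound independent of $k$. In Section~\ref{sec:uniform} we let $k$ grow and obtain a relation over $\Q_p(z)$.
\end{remark}

\subsection{Cartier operators on a finite extension}\label{sec:models}

The estimates of this subsection are of a kind familiar from the work of Dwork and of Monsky and Washnitzer (cf. \cite{MW,Monsky}). We prove what we need.

Let $L\subset\cA[1/p]$ be an extension of $E$ of finite degree $D$. It is unramified, and $\cO_L=L\cap\cA$. Choose a generator $\overline\theta$ of its residue field $\overline L$ over $\F_p(z)$ which is integral over $\F_p[z]$. Lift its minimal polynomial to a monic $Q\in\Z[z][t]$, and lift $\overline\theta$ to a root $\theta\in\cO_L$ of $Q$. The entries of the column vector $\Theta=(1,\theta,\ldots,\theta^{D-1})^{\mathsf T}$ form a basis of $\cO_L$ over $\cO$.

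Call $H\in\Z[z]$ \textbf{admissible} if $\overline H$ is a nonzero multiple of the discriminant of $\overline Q$. Fix an admissible $H$, and use the notation of Section~\ref{sec:cartier}. Define the ring of \textbf{overconvergent} elements by
\[
R^\dagger=\{x\in\widehat R:\text{there is an integer }C\geq1\text{ with }x\in R_{Ck}+p^k\widehat R\text{ for all }k\geq1\},
\]
and consider the rings
\[
B=\Z_p[z,1/H,\theta],\qquad B^\dagger=\bigoplus_{j<D}R^\dagger\theta^j,\qquad\widehat B=\bigoplus_{j<D}\widehat R\,\theta^j.
\]
We have $B\cap p\cA=pB$ and $\widehat B\cap p\cA=p\widehat B$. Since the discriminant of $\overline Q$ is invertible, the common reduction $\overline B$ of these rings is the integral closure of $\F_p[z,1/\overline H]$ in $\overline L$.

An element $x\in R^\dagger$ that is invertible in $\widehat R/p$ is invertible in $R^\dagger$. Indeed, choose $x_0\in\Z_p[z,1/H]$ with $xx_0\equiv1\pmod p$. Then $y=1-xx_0$ has the form $\sum_{i\geq1}p^iy_i$ with $y_i\in R_{Ci}$, for a suitable $C$. The element $\sum_{n\geq1}y^n$ has the same form, with the same $C$.

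\begin{lemma}\label{lem:frobenius}
There is a matrix $T\in\operatorname{Mat}_D(R^\dagger)$ such that $\Theta=T\varphi(\Theta)$.
\end{lemma}

\begin{proof}
Let $Q^\varphi$ be obtained by applying $\varphi$ to the coefficients of $Q$. Then $\varphi(\theta)=\theta^p+\varepsilon$ is a root of $Q^\varphi$, with $\varepsilon\in p\cA$. The element $Q^\varphi(\theta^p)$ lies in $pB$, and $(Q^\varphi)'(\theta^p)\equiv Q'(\theta)^p$ is invertible in $\overline B$. Multiply the Taylor expansion of $Q^\varphi$ at $\theta^p$ by a lift to $B$ of this inverse. We obtain an equation
\begin{equation}\label{eq:hensel}
\varepsilon=pb_0+pb_1\varepsilon+\sum_{j=2}^Db_j\varepsilon^j,\qquad b_j\in B.
\end{equation}
Let $B_n$ be the $\Z_p$-span of the monomials of total degree at most $n$ in $z$, $1/H$ and $\theta$. There is a constant $C$ with $B_n\subseteq\sum_{j<D}R_{Cn}\theta^j$ for all $n$. Choose $c$ such that all $b_j$ lie in $B_c$, and consider the compact set
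\[
Z=\Bigl\{\sum_{i\geq1}p^iy_i: y_i\in B_{c(2i-1)}\Bigr\}\subseteq B^\dagger.
\]
As a function of $\varepsilon$, the right-hand side of \eqref{eq:hensel} is a contraction of $p\cA$. It maps $Z$ into $Z$. Indeed, the coefficient of $p^i$ in $b_j\varepsilon^j$ has degree at most $c+c(2i-j)\leq c(2i-1)$ for $j\geq2$, and that in $pb_1\varepsilon$ has degree at most $c+c(2i-3)$. Its unique fixed point therefore lies in $Z$, and $\varphi(\theta)\in B^\dagger$.

It follows that $\varphi(\Theta)=S\Theta$ with $S\in\operatorname{Mat}_D(R^\dagger)$. Comparing discriminants modulo $p$ gives $(\det\overline S)^2=\operatorname{disc}(\overline Q)^{p-1}$. Hence $\det S$ is a unit of $R^\dagger$, and we take $T=S^{-1}$.
\end{proof}

\begin{lemma}\label{lem:periodic}
The ring $\widehat B$ is stable under the Cartier operators. Moreover, for $x\in\widehat B$:
\begin{enumerate}
\item the image of $\cK(x)$ modulo $p^k$ is finite for every $k$;
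\item if $x$ is fixed by a nonempty composition of Cartier operators, then $x\in B^\dagger$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=c\Theta$ with a row vector $c\in\widehat R^D$. By Lemma~\ref{lem:frobenius} and \eqref{eq:cartier}, we have $\Lambda_rx=\Lambda_r(cT)\Theta$, which lies in $\widehat B$ by Lemma~\ref{lem:contraction}. Let $\ell_k(x)$ be the least $n$ such that all entries of $c$ lie in $R_n+p^k\widehat R$. The entries of $T$ lie in $R_{Ck}+p^k\widehat R$ for some $C$ independent of $k$. So Lemma~\ref{lem:contraction} gives
\[
\ell_k(\Lambda_rx)\leq\Bigl\lceil\frac{\ell_k(x)+Ck}{p}\Bigr\rceil+k\leq\frac{\ell_k(x)}2+C'k,
\]
with $C'$ independent of $x$ and $k$. Thus $\ell_k$ is at most $\max\{\ell_k(x),2C'k\}$ on $\cK(x)$, which proves (1). If $x$ is fixed by a composition of $s\geq1$ Cartier operators, then $\ell_k(x)-2C'k\leq2^{-s}(\ell_k(x)-2C'k)$. Hence $\ell_k(x)\leq2C'k$ for all $k$, which proves (2).
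\end{proof}

Every element of $\cO_L$ is congruent modulo a given $p^k$ to an element of $B$, for some admissible $H$. In particular, $\cO_L$ is stable under the Cartier operators. We also recover the following consequence of the results of \cite{Christol,DL}.

\begin{corollary}\label{cor:automatic}
Let $f\in\Z_p[[z]]$ have finitely many distinct coefficients. If $N_j(f)<\infty$ for all $j$, then $f$ is automatic.
\end{corollary}

\begin{proof}
Choose $k$ such that distinct coefficients of $f$ are incongruent modulo $p^k$. Then $\cK(f)$ injects into $\cA/p^k$. As $N_k(f)<\infty$, the series $f$ is congruent modulo $p^k$ to an element of $B$, for suitable $L$ and $H$. Now apply Lemma~\ref{lem:periodic}(1).
\end{proof}

\subsection{Confining the poles}\label{sec:poles}

For a general element of $\cO_L$, the polynomial $H$ needed modulo $p^k$ depends on $k$. For automatic series, one polynomial is enough.

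\begin{lemma}\label{lem:poles}
If $f\in\cO_L\cap\Z_p[[z]]$ is automatic, then $\cK(f)\subseteq\widehat B$ for some admissible $H$.
\end{lemma}

\begin{proof}
Let $F\in\cO_L^m$ and $M$ be as in \eqref{eq:system}, and let $h$ be given by Lemma~\ref{lem:ore} for $\overline M$. Choose an admissible $H$ such that $h$ divides $\overline H$. Suppose that $F=F_0+p^kY$ with $F_0\in\widehat B^m$ and $Y\in\cO_L^m$, as is the case for $k=0$. The proof of Lemma~\ref{lem:frobenius} shows that $\widehat B$ is stable under $\varphi$. Hence
\[
p^k\bigl(Y-M\varphi(Y)\bigr)=M\varphi(F_0)-F_0\in\widehat B^m,
\]
and so $Y-M\varphi(Y)\in\widehat B^m$. By Lemma~\ref{lem:ore}(1), the entries of $\overline Y$ are integral over $\overline B$. They lie in $\overline L$, and therefore in $\overline B$. Thus $F\in\widehat B^m+p^{k+1}\cO_L^m$. Since $\widehat B$ is closed, induction on $k$ gives $F\in\widehat B^m$.
\end{proof}

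\subsection{A bound independent of the precision}\label{sec:uniform}

\begin{proposition}\label{prop:independence}
Let $G\in\cA[1/p]^m$ be a column vector satisfying $G=M\varphi(G)$ with $M\in\operatorname{Mat}_m(\Q_p[z])$. If the entries of $G$ are linearly independent over $\Q_p(z)$, then they are linearly independent over $R^\dagger$.
\end{proposition}

\begin{proof}
The matrix $M$ is invertible over $\Q_p(z)$, because $cM=0$ implies $cG=0$. Let $a$ bound the degrees of its entries. The row vectors $c'\in\Q_p[z]^m$ of degree at most $a+1$ form a finite-dimensional $\Q_p$-vector space, on which $c'\mapsto c'G$ is injective. All norms on this space are equivalent, so there is a constant $C_1$ such that
\begin{equation}\label{eq:uniform}
v(c'G)\leq v(c')+C_1\qquad\text{whenever }\deg c'\leq a+1.
\end{equation}

Suppose that $cG=0$ for a nonzero row vector $c$ over $R^\dagger$. There is an integer $C\geq1$ such that, for each $k>v(c)$, we have $H^{Ck}c\equiv c_k\pmod{p^k}$ for some $c_k\in\Z_p[z]^m$ of degree at most $Cek$. Then
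\[
v(c_k)=v(c),\qquad v(c_kG)\geq k+v(G).
\]
Let $s$ be the least positive integer with $p^s\geq Cek$, and put $M_s=M\varphi(M)\cdots\varphi^{s-1}(M)$. The entries of $M_s$ have degree at most $ap^s$. Hence we can write
\[
c_kM_s=\sum_{r=0}^{p^s-1}z^r\varphi^s(c_{k,r}),\qquad c_{k,r}\in\Q_p[z]^m,\quad\deg c_{k,r}\leq a+1.
\]
Since $G=M_s\varphi^s(G)$, we have $c_kG=\sum_rz^r\varphi^s(c_{k,r}G)$. The terms of this sum involve disjoint sets of monomials, so $v(c_{k,r}G)\geq k+v(G)$ for each $r$. By \eqref{eq:uniform}, it follows that $v(c_kM_s)\geq k+v(G)-C_1$. Multiplying by $M_s^{-1}$, we obtain
\[
v(c)=v(c_k)\geq k+v(G)-C_1+s\cdot v(M^{-1}).
\]
As $s=O(\log k)$, the right-hand side tends to infinity with $k$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:szego}]
By Corollary~\ref{cor:automatic}, the kernel $\cK(f)$ is finite. Suppose that $f$ is irrational. By \eqref{eq:cartier}, every irrational series has an irrational image under some $\Lambda_r$. Following such images inside the finite set $\cK(f)$, we find an irrational $x\in\cK(f)$ that is fixed by a nonempty composition of Cartier operators.

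Take $L=E(f)$, and choose $H$ as in Lemma~\ref{lem:poles}. By Lemma~\ref{lem:periodic}(2), we have $x\in B^\dagger$. This ring is free of rank $D$ over $R^\dagger$, so $1,x,\ldots,x^D$ are linearly dependent over $R^\dagger$.

Consider the $\Q_p[z]$-module generated by all products of at most $D$ elements of $\cK(f)$, including the empty product. It is finitely generated and torsion free, so it has a basis, which we write as a column vector $G$. By \eqref{eq:cartier}, each of these products is a $\Z[z]$-linear combination of the images of such products under $\varphi$. Hence $G=M\varphi(G)$ for a matrix $M$ over $\Q_p[z]$, and Proposition~\ref{prop:independence} applies to $G$.

Write $(1,x,\ldots,x^D)^{\mathsf T}=AG$ with a matrix $A$ over $\Q_p[z]$. We have $cAG=0$ for some nonzero row vector $c$ over $R^\dagger$. Proposition~\ref{prop:independence} gives $cA=0$, after clearing powers of $p$. So $A$ has rank at most $D$ over $E$, and hence over $\Q_p(z)$. Therefore $x$ is algebraic over $\Q_p(z)$.

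Finally, embed $\Q_p$ in $\C$. Szeg\H{o}'s theorem \cite{Szego} states that a complex power series with finitely many distinct coefficients either has eventually periodic coefficients, or has the unit circle as a natural boundary. An algebraic function has only finitely many singularities. So $x$ is rational, contrary to its choice.
\end{proof}

\section{Main theorem and an application}\label{sec:main}

\subsection{The series $\Phi_p$}

Put $s_0=0$ and $s_i=z+z^p+\cdots+z^{p^{i-1}}$ for $i\geq1$. Define polynomials $P_d$ by
\begin{equation}\label{eq:explicit}
\sum_{d\geq0}P_d(t)\frac{Y^d}{d!}=\exp\Bigl(\sum_{i\geq0}(t-s_i)\frac{Y^{p^i}}{p^i}\Bigr).
\end{equation}
By the exponential formula, $P_d$ is a sum over the permutations of $d$ letters whose order is a power of $p$. Each permutation contributes the product of one factor $t-s_i$ for each of its cycles of length $p^i$. Thus $P_d\in\Z[z][t]$, and $P_d$ is monic of degree $d$.

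\begin{theorem}\label{thm:phi}
Let $k\geq1$, and let $d_0$ be the least integer with $v_p(d_0!)\geq k$. Then $P_{d_0}$ is a minimal polynomial of $\Phi_p$ modulo $p^k$ over every ring between $\Z[z]$ and $\cO$. Moreover, the ideal of all $P\in\Z[z][t]$ with $P(\Phi_p)\equiv0\pmod{p^k}$ is generated by $P_{d_0}$ and the polynomials $p^{k-v_p(d!)}P_d$ for $0\leq d<d_0$.
\end{theorem}

\begin{proof}
We have $\Phi_p=\varphi(\Phi_p)+z$. Corollary~\ref{cor:solutions}, applied to the vector $(\Phi_p,1)^{\mathsf T}$, shows that $\Phi_p\in U$. For $\gamma\in\Gamma$, the difference $\gamma\Phi_p-\Phi_p$ is fixed by $\varphi$. This defines a continuous homomorphism $\Gamma\to\Z_p$. It is nonzero modulo $p$, because the coefficients of $\overline\Phi_p$ are not eventually periodic and so $\overline\Phi_p\notin\F_p(z)$. It is therefore surjective. By Lemma~\ref{lem:conjugates},
\[
N_j(\Phi_p)=p^j,\qquad w_{\Phi_p}(d)=v_p(d!).
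\]
In particular, Proposition~\ref{prop:legendre}(1) gives $\delta(\Phi_p,k)\geq d_0$.

Next, $\Phi_p-s_i=\sum_{n\geq0}(z^{p^n})^{p^i}$. Substituting $t=\Phi_p$ in \eqref{eq:explicit} gives
\[
\sum_{d\geq0}P_d(\Phi_p)\frac{Y^d}{d!}=\prod_{n\geq0}\operatorname{AH}\bigl(Yz^{p^n}\bigr),\qquad\operatorname{AH}(Y)=\exp\Bigl(\sum_{i\geq0}\frac{Y^{p^i}}{p^i}\Bigr).
\]
The Artin--Hasse series $\operatorname{AH}$ has coefficients in $\Z_p$ (cf. \cite[Chapter IV, \S2]{Koblitz}). Hence $v(P_d(\Phi_p))\geq v_p(d!)$ for all $d$. This proves the first assertion, and shows that the proposed generators lie in the ideal.

Conversely, let $P$ lie in the ideal. After division by $P_{d_0}$, we may assume that $P$ is nonzero of degree $d<d_0$. By Proposition~\ref{prop:legendre}(1), its leading coefficient $c\in\Z[z]$ is divisible by $p^{k-v_p(d!)}$. We subtract $cP_d$ and conclude by induction on $d$.
\end{proof}

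\begin{example}
For $p=2$, we obtain the minimal polynomial $P_2=t^2+t-z$ modulo $2$, and the minimal polynomial
\[
P_4=t^4+6t^2(t-z)+3(t-z)^2+6(t-z-z^2)
\]
modulo $4$ and modulo $8$.
\end{example}

\subsection{The series $\Psi_p$}

\begin{lemma}\label{lem:psi}
If $p$ is odd, then $N_j(\Psi_p)=(p-1)p^{j-1}$ for all $j\geq1$.
\end{lemma}

\begin{proof}
We have $\Psi_p=(1+z)\varphi(\Psi_p)$, so $\Psi_p\in U^\times$ by Corollary~\ref{cor:solutions}. The quotient $\chi(\gamma)=\gamma\Psi_p/\Psi_p$ is fixed by $\varphi$, and defines a continuous character $\chi\colon\Gamma\to\Z_p^\times$. By Lemma~\ref{lem:conjugates}, it suffices to show that $\chi$ is surjective.

Modulo $p$, the functional equation gives $\overline\Psi_p^{\,p-1}=1/(1+z)$. Thus $\overline\Psi_p$ has degree $p-1$ over $\F_p(z)$, and $\chi$ is surjective modulo $p$. Since $p$ is odd, it remains to find $\gamma$ with $\chi(\gamma)^{p-1}\not\equiv1\pmod{p^2}$.

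Write $(1+z)\Psi_p^{p-1}=1+py$ with $y\in U$. If there is no such $\gamma$, then $\Gamma$ fixes $\overline y$, so $\overline y\in\F_p(z)$. On the other hand, the functional equation gives
\[
1+p\varphi(y)=(1+py)\frac{1+z^p}{(1+z)^p}=(1+py)\Bigl(1-\frac{pg}{(1+z)^p}\Bigr),\qquad g=\frac{(1+z)^p-1-z^p}{p}.
\]
Hence $\overline y-\overline y^{\,p}=\overline g/(1+z)^p$. The polynomial $\overline g$ has degree $p-1$ and vanishes at $-1$. So the right-hand side has a pole at $-1$ of order between $1$ and $p-1$. But if $\overline y$ is rational, every pole of $\overline y-\overline y^{\,p}$ has order divisible by $p$. This contradiction proves the lemma.
\end{proof}

\begin{theorem}\label{thm:psi}
Let $p$ be odd, and let $R$ be a ring between $\Z[z,(1+z)^{-1}]$ and $\cO$. Then $\delta_R(\Psi_p,k)=(p-1)d$, where $d$ is the least integer with $d+v_p(d!)\geq k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:psi} and Legendre's formula,
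\[
w_{\Psi_p}(n)=d'+v_p(d'!),\qquad\text{where }d'=\lfloor n/(p-1)\rfloor.
\]
Proposition~\ref{prop:legendre} gives the result for $R=\cO$. Proposition~\ref{prop:descent}, with $H=a=1+z$ and $b=0$, gives it for $R=\Z[z,(1+z)^{-1}]$. It then holds for every intermediate ring.
\end{proof}

Theorems~\ref{thm:phi} and~\ref{thm:psi} together prove Theorem~\ref{thm:A}.

\subsection{Series with finitely many distinct coefficients}\label{sec:trichotomy}

We use two standard facts on $p$-adic manifolds. First, a closed subgroup of $\operatorname{GL}_n(\Z_p)$ is a $p$-adic Lie group, and its orbits in $\Z_p^n$ are compact analytic submanifolds of pure dimension (cf. \cite[Part II, Chapters IV and V]{SerreLie}). Second, if $X\subseteq\Z_p^n$ is a nonempty compact analytic submanifold of pure dimension $s$, then there is a constant $c>0$ such that the image of $X$ modulo $p^j$ has exactly $cp^{sj}$ elements for all large $j$ (cf. \cite[\S3.3]{SerreCheb}).

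\begin{proof}[Proof of Theorem~\ref{thm:C}]
If $f$ is rational, then $f\in E\cap\cA=\cO$, which gives (1). Assertion (2) is clear. Suppose now that $f$ is irrational and that $\overline f$ is algebraic over $\F_p(z)$. Write $N_j=N_j(f)$. Then $N_1<\infty$ by Lemma~\ref{lem:conjugates}. We claim that one of the following holds:
\begin{enumerate}
\item[(a)] $N_j=\infty$ for all large $j$;
\item[(b)] there are $c\in\Q_{>0}$ and an integer $s\geq1$ with $N_j=cp^{sj}$ for all large $j$.
\end{enumerate}

Assume that (a) fails. Since the sequence $(N_j)$ is nondecreasing, all its terms are finite, so $f$ is automatic by Corollary~\ref{cor:automatic}. By \eqref{eq:system} and Corollary~\ref{cor:solutions}, the orbit $\Gamma f$ spans a finite-dimensional $\Q_p$-subspace $V$ of $U[1/p]$. The lattice $V_0=V\cap U$ satisfies $V_0\cap p^jU=p^jV_0$. Hence $N_j$ is the cardinality of the image of $\Gamma f$ in $V_0/p^jV_0$.

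The compact group $\Gamma$ acts continuously on $V_0$, so $\Gamma f$ is a compact analytic submanifold of some pure dimension $s$. If $s=0$, then the orbit is finite, and $f$ is algebraic over $E$ by \eqref{eq:invariants}. This contradicts Theorem~\ref{thm:szego}. Thus $s\geq1$, and (b) holds. The constant $c$ is rational because the $N_j$ are integers.

In both cases, $\sigma=\sum_j1/N_j$ is a positive rational number, and
\[
0\leq\sigma d-w_f(d)\leq\#\{j:N_j\leq d\}+\sum_{N_j>d}\frac d{N_j}=O(\log d)\qquad(d\to\infty).
\]
By Theorem~\ref{thm:B}, we conclude that $\delta(f,k)=k/\sigma+O(\log k)$.
\end{proof}

\begin{remark}
The proof identifies the slope as $\kappa=\bigl(\sum_j1/N_j(f)\bigr)^{-1}$. It equals $p-1$ for $\Phi_p$, and $(p-1)^2/p$ for $\Psi_p$ with $p$ odd. Taking powers of a minimal polynomial modulo $p$ only gives the slope $N_1(f)$, which is strictly larger than $\kappa$ for every irrational automatic series $f$.
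\end{remark}

\end{document}
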